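\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}} \def\AG{\mathrm{AG}} \def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}} \def\GammaL{\Gamma\mathrm{L}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}} \def\diag{\mathrm{diag}}
\def\F{\mathbb{F}} \def\Z{\mathbb{Z}}
\def\C{\mathcal{C}} \def\D{\mathcal{D}} \def\H{\mathcal{H}} \def\I{\mathcal{I}}
\def\K{\mathcal{K}} \def\N{\mathcal{N}} \def\P{\mathcal{P}} \def\U{\mathcal{U}}

\title{The isomorphism problem for direction graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{direction graph} of a set $\K\subseteq\PG(1,q)$ joins two points of $\AG(2,q)$ when the direction between them lies in $\K$. We prove, for every prime power $q$, that two direction graphs are isomorphic if and only if their direction sets are $\PGammaL$-equivalent. Given the direction sets, isomorphism can therefore be decided in polynomial time for all these strongly regular graphs. A polynomial-time test was known for almost all of them.

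In the final section we show that, for prime $q$, the affine plane can be recovered in polynomial time from the adjacency matrix alone. Hence the vertex-transitive strongly regular graphs with $p^2$ vertices can be recognised, and tested for isomorphism, in polynomial time.
\end{abstract}

\section{Introduction}

Many graphs are defined by means of a finite geometry, and one may ask how much of that geometry they retain.

\begin{itemize}
\item[(Q)] If two graphs defined in an affine plane are isomorphic, does some collineation map one onto the other? Can the plane be computed from the graph?
\end{itemize}

We consider (Q) for the following family. Throughout, $q=p^h$ with $p$ prime, and $V=\F_q^2$ is the point set of $\AG(2,q)$. For $d\in\PG(1,q)$, we write $L_d$ for the line through $0$ with direction $d$.

\begin{definition}
Let $\K\subseteq\PG(1,q)$ and put $S_\K=\bigcup_{d\in\K}L_d\setminus\{0\}$. The \emph{direction graph} $X_q(\K)$ has vertex set $V$, and $u,v$ are adjacent if $u-v\in S_\K$.
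\end{definition}

Thus $X_q(\K)$ is the collinearity graph of the linear representation $T_1^*(\K)$, whose lines are the affine lines with direction in $\K$. It is strongly regular of valency $|\K|(q-1)$. These graphs are also known as Peisert-type graphs, and they include the Paley graphs of square order.

We answer the first part of (Q) for all $q$ in Section~\ref{iso}, and the second part for prime $q$ in Section~\ref{rec}. The outcome is as follows (Theorems \ref{affine}, \ref{main} and \ref{algo}).

\begin{rtheorem}
Let $\K,\K'\subseteq\PG(1,q)$.
\begin{itemize}
\item[(i)] The graphs $X_q(\K)$ and $X_q(\K')$ are isomorphic if and only if $\K$ and $\K'$ are $\PGammaL(2,q)$-equivalent.
\item[(ii)] If $3\le|\K|\le q-2$, then every isomorphism between them is affine over $\F_p$.
\item[(iii)] There is a deterministic polynomial-time algorithm which decides whether a graph with $p^2$ vertices, $p$ prime, is isomorphic to a direction graph. If so, it returns a direction set and an isomorphism.
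\end{itemize}
\end{rtheorem}

The closest earlier work is that of Muzychuk, Ponomarenko and Yip \cite{MPY}. They proved that isomorphism testing takes polynomial time for almost all direction graphs, and that almost all of them have a Cayley isomorphism property as $q\to\infty$. Our theorem has no exceptional direction sets. For prime $q$, parts (i) and (ii) also follow from results of Godsil \cite{Godsil} and Wielandt \cite{Wielandt}. The automorphisms of the Paley graphs were found by Carlitz \cite{Carlitz}.

Our starting point is the method of Cara, Rottey and Van de Voorde \cite{CRV}. They call a subspace at infinity \emph{rigid} if an isomorphism respects the affine subspaces through it, and they propagate rigidity along grids until the isomorphism is forced to be linear. They work with incidence structures, where the lines are given. In a collinearity graph the lines are not given, and an automorphism need not preserve them. Section~\ref{cliques} shows that their parallelism survives nevertheless. The examples in Section~\ref{nongeo} show that the statements cannot be strengthened in the obvious ways.

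Part (iii) concerns graphs given without coordinates. For such input, circulant graphs can be recognised in polynomial time \cite{EP}, while the general bound for isomorphism testing is quasipolynomial \cite{Babai}. Here we propagate rigidity among spaces of functions instead of subspaces at infinity. Spaces that every isomorphism must respect are closed under intersections and products, and we use these operations to isolate the affine functions.

\section{A property of the cliques of $X_q(\K)$}\label{cliques}

We put $m=|\K|$. The complement of $X_q(\K)$ is the direction graph of $\PG(1,q)\setminus\K$, so we may usually take $m\le(q+1)/2$. We need the following theorem of Ball \cite{Ball}, which completes \cite{BBBSS}.

\begin{theorem}\label{ball}
Let $U\subseteq\AG(2,q)$ be the graph of a function $\F_q\to\F_q$, and let $N$ be the number of directions determined by pairs of points of $U$. Let $s$ be the largest power of $p$ such that every line with a determined direction meets $U$ in a multiple of $s$ points. Then one of the following holds:
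\begin{itemize}
\item $s=1$ and $N\ge(q+3)/2$;
\item $\F_s$ is a subfield of $\F_q$ and $q/s+1\le N\le(q-1)/(s-1)$;
\item $s=q$ and $N=1$.
\end{itemize}
If $s>2$, then $U$ is a translate of an $\F_s$-subspace.
\end{theorem}

A clique with $q$ vertices will be called \emph{large}. The lines of $T_1^*(\K)$ are large cliques, but there may be others. The next consequence of Theorem~\ref{ball} is known; see Asgarli and Yip \cite{AY}.

\begin{lemma}\label{coset}
Let $3\le m\le(q+1)/2$. Every large clique of $X_q(\K)$ is a coset of an additive subgroup $W$ of $V$, and then all cosets of $W$ are large cliques.
\end{lemma}
\begin{proof}
A large clique determines only directions of $\K$. It is therefore the graph of a function in suitable coordinates, and $N\le(q+1)/2$. As $q\ge5$, this excludes $s=1$ and $s=2$. The last statement holds because translations are automorphisms.
\end{proof}

\begin{definition}
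Two large cliques are \emph{transversal} if they have exactly one common vertex. They are \emph{similar} if they are transversal to the same large cliques.
\end{definition}

Both notions are preserved by graph isomorphisms. If $W,W'$ are subgroups of order $q$, then a coset of $W$ meets a coset of $W'$ in exactly one point if and only if $W\cap W'=0$. So, under the hypothesis of Lemma~\ref{coset}, large cliques that are cosets of the same subgroup are similar.

\begin{lemma}\label{parallel}
Let $3\le m\le(q+1)/2$ and $d\in\K$. The large cliques similar to $L_d$ are precisely the $q$ cosets of $L_d$.
\end{lemma}
\begin{proof}
Let $c+W$ be similar to $L_d$. For $e\in\K\setminus\{d\}$, the clique $L_e$ is transversal to $L_d$, so $W\cap L_e=0$. Since $W\setminus\{0\}\subseteq S_\K$, we get $W=L_d$.
\end{proof}

\section{The isomorphism problem for direction graphs}\label{iso}

Let $\alpha$ be an isomorphism from $X_q(\K)$ to $X_q(\K')$. The valencies give $|\K|=|\K'|$. After a translation, we may assume that $\alpha(0)=0$. We first prove that $\alpha$ is additive, and then correct it to a semilinear map. The following notion adapts the rigid subspaces of \cite{CRV}.

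\begin{definition}
A subgroup $U$ of $V$ is \emph{rigid} if $\alpha(U)$ is a subgroup and $\alpha(v+U)=\alpha(v)+\alpha(U)$ for all $v\in V$.
\end{definition}

\begin{lemma}\label{rigid}
If $3\le m\le(q+1)/2$, then $L_d$ is rigid for every $d\in\K$.
\end{lemma}
\begin{proof}
The image $W=\alpha(L_d)$ is a large clique containing $0$, so it is a subgroup. By Lemma~\ref{parallel}, the images of the cosets of $L_d$ form a similarity class with exactly $q$ members. This class contains the $q$ cosets of $W$, and hence consists of them.
\end{proof}

\begin{lemma}\label{grid}
Let $U,U'$ be rigid with $U\cap U'=0$. For all $u\in U$, $u'\in U'$ and $v\in V$,
\[
\alpha(v+u+u')-\alpha(v+u')=\alpha(v+u)-\alpha(v).
\]
\end{lemma}
\begin{proof}
Since $\alpha(U)\cap\alpha(U')=0$, the cosets $\alpha(v+u)+\alpha(U')$ and $\alpha(v+u')+\alpha(U)$ have at most one common point. By rigidity, both contain $\alpha(v+u+u')$, and both contain $\alpha(v+u)+\alpha(v+u')-\alpha(v)$.
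\end{proof}

\begin{theorem}\label{affine}
If $3\le|\K|\le q-2$, then every isomorphism from $X_q(\K)$ to $X_q(\K')$ is an $\F_p$-linear map followed by a translation.
\end{theorem}
\begin{proof}
Passing to complements if necessary, assume that $3\le m\le(q+1)/2$. Let $d\in\K$ and $u\in L_d$, and choose two further directions $e,e'\in\K$. By Lemmas \ref{rigid} and \ref{grid}, the function $v\mapsto\alpha(v+u)-\alpha(v)$ is invariant under translation by $L_e$ and by $L_{e'}$. These lines span $V$, so the function is constant, with value $\alpha(u)$. As the vectors $u\in S_\K$ generate $V$, the map $\alpha$ is additive.
\end{proof}

We now regard $V$ as a vector space of dimension $2h$ over $\F_p$. Let $G_\K$ be the stabiliser of $S_\K$ in $\GL(2h,p)$. It contains the group $Z$ of multiplications by elements of $\F_q^*$.

\begin{definition}
A \emph{scalar group} is a conjugate of $Z$ in $\GL(2h,p)$.
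\end{definition}

Together with $0$, a scalar group forms a field of endomorphisms. In particular, it acts faithfully on every non-zero invariant subspace. We will show that all scalar groups in $G_\K$ are conjugate in $G_\K$. The use of Sylow subgroups for such a purpose is classical; see Kantor \cite{Kantor}.

We use Zsigmondy's theorem \cite{Zsigmondy}: for $h\ge2$, some prime divides $p^h-1$ but no $p^i-1$ with $1\le i<h$, unless $q=64$, or $h=2$ and $p+1$ is a power of $2$.

\begin{lemma}\label{sylow}
Let $h\ge2$ and let $Z'\le G_\K$ be a scalar group. After replacing $Z'$ by a conjugate in $G_\K$, there is a decomposition $V=U_1\oplus U_2$ with $|U_1|=|U_2|=q$ such that $Z$ and $Z'$ stabilise each $U_i$ and induce the same group on it.
\end{lemma}
\begin{proof}
Let $r$ be a prime as in Zsigmondy's theorem if one exists. Otherwise, put $r=2$ if $h=2$, and $r=3$ if $q=64$. Let $R$ and $R'$ be the Sylow $r$-subgroups of $Z$ and $Z'$. In each case $R$ lies in no proper subfield, so its $\F_p$-span is $Z\cup\{0\}$, and likewise for $R'$. By Sylow's theorem in $G_\K$, we may assume that $\langle R,R'\rangle$ is an $r$-group. It then lies in a Sylow $r$-subgroup $P$ of $\GL(2h,p)$.

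First suppose that $r$ is a Zsigmondy prime. Then $r$ is odd and divides $p^i-1$ only when $h\mid i$, so $|P|=|R|^2$. Hence $P$ is conjugate to $\{\diag(a,b)\mid a,b\in R\}$. It stabilises the two summands of a decomposition $U_1\oplus U_2$ and induces a group of order $|R|$ on each. Both $R$ and $R'$ induce this whole group, and taking spans gives the result.

Next suppose that $h=2$ and $p+1=2^a$. Then $a\ge2$ and $|R|=2^{a+1}$. Both $\GL(4,p)$ and its subgroup $\GammaL(1,q)\wr S_2$ have Sylow $2$-subgroups of order $2^{2a+5}$. So $P$ lies in a conjugate of this subgroup, preserving a decomposition $U_1\oplus U_2$. If $z$ generates $R$, then $z^2$ stabilises each $U_i$. Its order is divisible by $4$, whereas $p\equiv3\pmod4$, so $z^2$ generates the field $Z\cup\{0\}$. Hence $Z$ stabilises each $U_i$. An element $x\mapsto cx^p$ of $\GammaL(1,q)$ has square $c^{p+1}\in\F_p^*$, so its order is not divisible by $8$. It follows that $R$ induces the Sylow $2$-subgroup of $\GL(1,q)$ on $U_i$. The same holds for $R'$, and again we take spans.

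Finally, let $q=64$. Both $\GL(12,2)$ and $\GL(3,4)\times\GL(3,4)$ have Sylow $3$-subgroups of order $3^8$. Thus $R$ and $R'$, and hence $Z$ and $Z'$, act $\F_4$-linearly on the two summands of some decomposition $U_1\oplus U_2$ with $U_i\cong\F_4^3$. Conjugating $Z'$ inside $\langle Z,Z'\rangle$, we may assume that the subgroups of order $7$ of $Z$ and $Z'$ generate a $7$-group. As $49$ does not divide $|\GL(3,4)|$, they induce the same group on $U_i$. This group is irreducible on $\F_4^3$, so its centraliser in $\GL(3,4)$ has order $63$. Both $Z$ and $Z'$ induce that centraliser.
\end{proof}

\begin{lemma}\label{conjugate}
Every scalar group $Z'\le G_\K$ is conjugate to $Z$ in $G_\K$.
\end{lemma}
\begin{proof}
If $h=1$, then $Z'=Z$. Otherwise, apply Lemma~\ref{sylow} and choose $\F_q$-coordinates with axes $U_1$ and $U_2$. The restrictions of $Z'\cup\{0\}$ to the two axes are field isomorphisms onto $\F_q$. Hence
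\[
Z'=\{\diag(t,t^\sigma)\mid t\in\F_q^*\}
\]
for some automorphism $\sigma$ of $\F_q$. Consequently, $G_\K$ contains $\diag(1,t^\sigma/t)$ for all $t\ne0$.

Let $\rho(x,y)=(x,y^\sigma)$. If $y=0$, then $\rho$ fixes $(x,y)$. If $y\ne0$, then $\rho(x,y)$ is the image of $(x,y)$ under $\diag(1,y^\sigma/y)$. So $\rho$ maps every vector into its own $G_\K$-orbit, and therefore $\rho\in G_\K$. Since $\rho Z\rho^{-1}=Z'$, the lemma follows.
\end{proof}

\begin{theorem}\label{main}
The graphs $X_q(\K)$ and $X_q(\K')$ are isomorphic if and only if $\K$ and $\K'$ are $\PGammaL(2,q)$-equivalent.
\end{theorem}
\begin{proof}
Equivalent sets give isomorphic graphs. Conversely, let $\alpha$ be an isomorphism with $\alpha(0)=0$. If $m\le2$ or $m\ge q-1$, then all sets of $m$ directions are equivalent. Otherwise, $\alpha\in\GL(2h,p)$ by Theorem~\ref{affine}, and $Z'=\alpha^{-1}Z\alpha$ is a scalar group in $G_\K$. Choose $g\in G_\K$ with $g^{-1}Z'g=Z$. Then $\alpha g$ normalises $Z$, so conjugation by $\alpha g$ is an automorphism of the field $Z\cup\{0\}$. Thus $\alpha g$ is semilinear over $\F_q$, and it maps $S_\K$ onto $S_{\K'}$.
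\end{proof}

\begin{corollary}\label{count}
Given $\K$ and $\K'$, one can decide whether $X_q(\K)\cong X_q(\K')$ with $O(hq^4)$ field operations. As $q\to\infty$, the number of isomorphism classes of direction graphs on $\AG(2,q)$ is
\[
(1+o(1))\,\frac{2^{q+1}}{h(q^3-q)}.
\]
\end{corollary}
\begin{proof}
For the first claim, try all $h(q^3-q)$ elements of $\PGammaL(2,q)$. For $q\ge4$, a non-identity element fixes at most $\sqrt q+1$ points of $\PG(1,q)$, and hence at most $2^{(q+\sqrt q+2)/2}$ subsets. The second claim follows from the orbit-counting lemma.
\end{proof}

\section{Non-geometric isomorphisms}\label{nongeo}

Call an isomorphism \emph{geometric} if it is induced by a collineation. Theorem~\ref{main} produces a geometric isomorphism whenever there is any isomorphism. We now describe the limits of this statement and of Theorem~\ref{affine}.

\subsection{Direction graphs with non-geometric automorphisms}

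The range in Theorem~\ref{affine} is sharp. If $\K$ consists of the two coordinate directions, then $(x,y)\mapsto(\pi(x),y)$ is an automorphism for every permutation $\pi$ of $\F_q$. The complement has the same automorphisms.

Within the range, the prime field cannot be replaced by $\F_q$. Let $h\ge2$ and $q>4$. If $\K\subseteq\PG(1,p)$, then $(x,y)\mapsto(\lambda(x),\lambda(y))$ is an automorphism for every $\lambda\in\GL(h,p)$. It is not geometric when $\lambda\notin\GammaL(1,q)$. For a second example, let $\K$ be the set of slopes of norm $1$ over $\F_p$. Then $(x,y)\mapsto(x,y^p)$ is a non-geometric automorphism. This is the map behind Andr\'e's net replacement, and it is of the kind used in Lemma~\ref{conjugate}.

\subsection{Linear representations in higher dimension}

Theorem~\ref{main} does not extend to the collinearity graphs of $T_3^*(\K)$. Let $h\ge7$, let $c$ generate $\F_q$ over $\F_p$, and put $\K_1=\{0,1,\infty,c\}$ and $\K_2=\{0,1,\infty,c^p\}$. These sets are not $\PGL(2,q)$-equivalent. Otherwise, the at most six cross-ratios of $\K_1$ would form a Frobenius-invariant set containing $c$.

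On two skew lines of $\PG(3,q)$, place copies of $\K_1,\K_1$ to form $\K$, and copies of $\K_1,\K_2$ to form $\K'$. Both collinearity graphs are isomorphic to the Cartesian square of $X_q(\K_1)$. A collineation from $\K$ to $\K'$ would preserve the pair of lines and act on both with the same field automorphism. This would make $\K_1$ and $\K_2$ equivalent under $\PGL(2,q)$, so there is no such collineation.

\section{The reconstruction of the plane}\label{rec}

In this section $q=p$ is prime and $3\le m\le(p+1)/2$. We are given only the adjacency matrix $A$ of $X_p(\K)$, and our goal is to compute the space of affine functions $V\to\F_p$. The use of polynomial functions in degree $p^2$ goes back to Wielandt \cite{Wielandt}. The use of products of codes to uncover a hidden filtration comes from cryptanalysis; see \cite{CMP}.

Let $\P_j$ be the space of functions $V\to\F_p$ given by polynomials of degree at most $j$, and let $\H_j$ be the space of forms of degree $j$. A polynomial of degree at most $p-1$ is determined by its values. The product of two spaces of functions means the span of the pointwise products. We write $\partial_w$ for the derivative along $w\in V$, and $x_1,x_2$ for the coordinates in the basis $e_1,e_2$. For each direction $d$, fix a vector $v_d$ spanning $L_d$ and a non-zero linear form $\ell_d$ vanishing on it. We use three standard facts.

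\begin{itemize}
\item[(a)] A polynomial of degree less than $2(p-1)$ has sum $0$ over $V$. A form $f$ of degree $j\ge1$ has sum $-f(v_d)$ over $L_d$ if $p-1$ divides $j$, and sum $0$ otherwise.
\item[(b)] For $j\le p-1$, any $j+1$ of the forms $\ell_d^j$ form a basis of $\H_j$.
\item[(c)] A subspace of $\P_{p-2}$ that is invariant under translations and under the maps $x\mapsto tx$, $t\in\F_p^*$, is spanned by forms and closed under derivatives.
\end{itemize}
For (c), note that $\F_p^*$ acts on $\H_0,\ldots,\H_{p-2}$ by distinct characters, and that for $f\in\H_j$ the component of degree $j-1$ of $f(x+w)$ is $\partial_wf$.

Put $B=A+mI$. Then $B(u,x)$ is the number of lines of $T_1^*(\K)$ containing $u$ and $x$. Modulo $p$, we have
\[
B(u,x)=m-F(x-u),\qquad\text{where }F=\sum_{d\in\K}\ell_d^{p-1}.
\]

\begin{definition}
We define four spaces of functions $V\to\F_p$.
\begin{itemize}
\item[$\I$:] the span of the differences of rows of $B$, taken modulo $p$;
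\item[$\N$:] the reduction modulo $p$ of the lattice $\{f\in\Z^V\mid Bf=0\}$;
\item[$\C$:] the space of all $g\in\I$ such that
\begin{equation}\label{centroid}
\sum_{x\in V}B(u,x)B(x,v)g(x)=\binom m2\bigl(g(u)+g(v)\bigr)\quad\text{for all }u,v\in V;
\end{equation}
\item[$\D$:] the space $\C$ if $m=(p+1)/2$, and $\{f\in\C\mid f\C\subseteq\N\}$ otherwise.
\end{itemize}
\end{definition}

These definitions refer only to the graph, so the four spaces are invariant under its automorphisms. They can be computed in polynomial time by linear algebra; for the lattice we use \cite{KB}. We begin by locating $\I$ and $\N$ among the polynomials.

\begin{lemma}\label{IN}
\begin{itemize}
\item[(i)] We have $\P_{m-1}\subseteq\I\subseteq\P_{p-2}$. Moreover, $\I$ contains all derivatives of $F$ of positive order, and all $\ell_d^j$ with $d\in\K$ and $j\le p-m$.
\item[(ii)] We have $\P_{p-m}\subseteq\N$. Every element of $\N$ has sum $0$ over each $L_d$ with $d\in\K$.
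\end{itemize}
\end{lemma}
\begin{proof}
(i) The space $\I$ is spanned by the polynomials $F(x+w)-F(x)$, which have degree at most $p-2$. By (c), it contains their top components $\partial_wF$ and all derivatives of these. Applying $\prod_{e\in\K\setminus\{d\}}\partial_{v_e}$ to $F$ gives a non-zero multiple of $\ell_d^{p-m}$, and further derivatives give the lower powers. Since $m-1\le p-m$, fact (b) yields $\P_{m-1}\subseteq\I$.

(ii) For $f\in\Z^V$, the number $f^TBf$ is the sum of the squares of the sums of $f$ over the lines of $T_1^*(\K)$. Hence $Bf=0$ if and only if all these line sums vanish. For $j\le p-2$, the function $t\mapsto t^j$ on $\F_p$ lifts to an integer-valued function $\phi$ with sum $0$. If $e\notin\K$, then $\ell_e$ is bijective on every line of $T_1^*(\K)$, so $\phi\circ\ell_e$ has vanishing line sums. Thus $\ell_e^j\in\N$. There are $p+1-m$ choices for $e$, and (b) applies.
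\end{proof}

In particular, $\C$ and $\D$ lie in $\P_{p-2}$, so (c) applies to them.

\begin{lemma}\label{C}
\begin{itemize}
\item[(i)] We have $\P_1\subseteq\C$.
\item[(ii)] If $g\in\C$ and $\phi,\psi\in\I$, then $\sum_{x\in V}g(x)\phi(x)\psi(x)=0$.
\item[(iii)] Let $g\in\C$ be a form of degree $k$, $1\le k\le p-2$. If $\sum_{d\in\K}g(v_d)\psi(v_d)=0$ for all $\psi\in\H_{p-1-k}$, then $g=0$. In particular, $g=0$ if $g$ vanishes on $S_\K$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $g$ be affine. The left-hand side of \eqref{centroid} is the sum of $g$ over the sets $(u+L_d)\cap(v+L_e)$, for $d,e\in\K$. If $d=e$, this set is empty or a line, and contributes $0$. If $d\ne e$, the pairs $(d,e)$ and $(e,d)$ give two points with sum $u+v$. Together they contribute $g(u)+g(v)$.

(ii) Take the difference of \eqref{centroid} for two values of $u$, and then for two values of $v$. The right-hand sides cancel.

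(iii) Putting $u=0$ in \eqref{centroid} gives
\[
\binom m2g(v)=\sum_{x\in S_\K}g(x)\bigl(m-F(x-v)\bigr).
\]
For fixed $v$, the last factor is a polynomial in $x$ of degree at most $p-1$. By (a), only its component $\psi$ of degree $p-1-k$ contributes, and the sum equals $-\sum_{d\in\K}g(v_d)\psi(v_d)=0$. Since $\binom m2\ne0$ in $\F_p$, we get $g(v)=0$.
\end{proof}

The space $\C$ may contain more than the affine functions. The main step is to bound its degree.

\begin{lemma}\label{degree}
If $m=(p+1)/2$, then $\C\subseteq\P_{(p-1)/2}$. If $m\le(p-1)/2$, then $\C\subseteq\P_{p-m-1}$.
\end{lemma}
\begin{proof}
Put $k=m$ in the first case and $k=p-m$ in the second. By (c), it suffices to show that every form $g\in\C$ of degree $k$ is zero. For $w,w'\in V$, define the following linear functionals, with all sums taken over $V$:
\begin{align*}
\Theta_0(\psi)&=\textstyle\sum gF\psi, &&\psi\in\H_{p-1-k},\\
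\Theta_1(w;\psi)&=\textstyle\sum g\,(\partial_wF)\,\psi, &&\psi\in\H_{p-k},\\
\Theta_2(w,w';\psi)&=\textstyle\sum g\,(\partial_w\partial_{w'}F)\,\psi, &&\psi\in\H_{p+1-k}.
\end{align*}
By Lemmas \ref{IN}(i) and \ref{C}(ii), both $\Theta_1$ and $\Theta_2$ vanish whenever $\psi\in\I$. Euler's identity for $F$ and for $\partial_wF$ gives
\begin{align}
-\Theta_0(\psi)&=\Theta_1(e_1;x_1\psi)+\Theta_1(e_2;x_2\psi),\label{E1}\\
-2\,\Theta_1(w;\psi)&=\Theta_2(e_1,w;x_1\psi)+\Theta_2(e_2,w;x_2\psi).\label{E2}
\end{align}
The function $F$ equals $m-1$ on $S_\K$ and $m$ on the other non-zero vectors. Hence (a) gives $\Theta_0(\psi)=\sum_{d\in\K}g(v_d)\psi(v_d)$. By Lemma~\ref{C}(iii) and \eqref{E1}, it is enough to prove that $\Theta_1=0$.

In the first case, $\H_{p-k}=\H_{m-1}\subseteq\I$, so $\Theta_1=0$.

In the second case, $p-k=m$ and $m+1\le p-m$. So $\ell_d^m$ and $\ell_d^{m+1}$ lie in $\I$ for all $d\in\K$. Put $\Delta=\prod_{d\in\K}\partial_{v_d}$. The map $\Delta\colon\H_{m+1}\to\H_1$ is onto, because it sends $\ell_e^{m+1}$ to a non-zero multiple of $\ell_e$ for $e\notin\K$. Its kernel therefore has dimension $m$, and is spanned by the forms $\ell_d^{m+1}$ with $d\in\K$. Hence there is a unique vector $r(w,w')\in V$ such that
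\[
\Theta_2(w,w';\psi)=(\Delta\psi)\bigl(r(w,w')\bigr)\quad\text{for all }\psi\in\H_{m+1}.
\]
By uniqueness, $r$ is symmetric and bilinear.

Let $d\in\K$. For a linear form $\xi$, applying $\partial_{v_d}$ first shows that
\[
\Delta(\xi\ell_d^m)=c_d\,\xi(v_d)\,\ell_d,\qquad\text{where }c_d=m!\prod_{e\in\K\setminus\{d\}}\ell_d(v_e)\ne0.
\]
Take $\psi=\ell_d^m$ in \eqref{E2}. The left-hand side is $0$, and the right-hand side is $c_d\,\ell_d(r(v_d,w))$. So the linear map $r(\cdot,w)$ maps $L_d$ into itself for every $d\in\K$. As $m\ge3$, this map is multiplication by a scalar $c(w)$. Symmetry gives $c(w)w'=c(w')w$ for all $w,w'$, which forces $c=0$. Thus $\Theta_2=0$, and $\Theta_1=0$ by \eqref{E2}.
\end{proof}

\begin{corollary}\label{half}
We have $\P_1\subseteq\D\subseteq\P_{(p-1)/2}$.
\end{corollary}
\begin{proof}
For $m=(p+1)/2$, this follows from Lemmas \ref{C}(i) and \ref{degree}. Otherwise, $\P_1\C\subseteq\P_{p-m}\subseteq\N$, so $\P_1\subseteq\D$. If $g\in\D$ is a form of degree $(p-1)/2$, then $g^2\in\N$. Summing $g^2$ over $L_d$ gives $g(v_d)^2=0$ for all $d\in\K$. So $g=0$ by Lemma~\ref{C}(iii), and (c) excludes all higher degrees.
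\end{proof}

A product of two elements of $\D$ now has degree at most $p-1$. This allows us to read off degrees from values. We choose any vertex as the origin.

\begin{lemma}\label{descent}
Let $\U$ be a space with $\P_1\subseteq\U\subseteq\D$ that is spanned by forms and closed under derivatives. Given the graph and a basis of $\U$, one can in polynomial time either establish that $\U=\P_1$ or find a proper subspace of $\U$ with the same properties.
\end{lemma}
\begin{proof}
Compute the spaces
\[
\U^{(1)}=\{f\in\U\mid f(0)=0\},\qquad\U^{(j+1)}=\U\cap\bigl(\U^{(1)}\U^{(j)}\bigr).
\]
We claim that $\U^{(j)}$ is spanned by the forms in $\U$ of degree at least $j$. This is clear for $j=1$; assume it for $j$. The elements of $\U^{(1)}\U^{(j)}$ are polynomials of degree at most $p-1$ with no terms of degree at most $j$. Such polynomials are determined by their values, which gives one inclusion. Conversely, a form $f\in\U$ of degree $k\ge j+1$ satisfies $kf=x_1\partial_{e_1}f+x_2\partial_{e_2}f\in\U^{(1)}\U^{(j)}$. This proves the claim.

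Let $\omega$ be the largest index with $\U^{(\omega)}\ne0$. If $\omega=1$, then $\U=\P_1$. Otherwise, choose a non-zero $g\in\U^{(\omega)}$. It is a form of degree $\omega$. Define
\[
\lambda(f)=\sum_{x\in S_\K}f(x)g(x)^{p-2},
\]
where $S_\K$ is known as the neighbourhood of the origin. By (a), $\lambda$ vanishes on all forms of degree less than $\omega$. On the other hand,
\[
\lambda(g)=-|\{d\in\K\mid g(v_d)\ne0\}|.
\]
This count lies between $1$ and $m<p$ by Lemma~\ref{C}(iii), so $\lambda(g)\ne0$. Hence $\U\cap\ker\lambda$ is a proper subspace of $\U$ containing $\U\cap\P_{\omega-1}$. It is therefore spanned by forms and closed under derivatives, and it contains $\P_1$.
\end{proof}

\begin{theorem}\label{algo}
Given a graph with $p^2$ vertices, $p$ prime, one can decide in deterministic polynomial time whether it is isomorphic to a direction graph. If it is, one can find a set $\K\subseteq\PG(1,p)$ and an isomorphism onto $X_p(\K)$.
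\end{theorem}
\begin{proof}
Check that the graph is regular of valency $m(p-1)$ for some integer $m$. Pass to the complement if $m>(p+1)/2$. For $m\le2$, the direction graphs are the empty graph, the disjoint union of $p$ complete graphs of order $p$, and the $p\times p$ rook's graph. These are recognised and coordinatised directly.

For $m\ge3$, compute $\D$ and apply the procedure of Lemma~\ref{descent} repeatedly. Reject if a chain $\U^{(j)}$ does not reach $0$ within $p$ steps, or if a dimension fails to drop. If the input is a direction graph, then we reach $\P_1$ after at most $p^2$ rounds, by Corollary~\ref{half}. A basis $f_1,f_2$ of the functions in $\P_1$ vanishing at the origin then gives affine coordinates. Accept only if the final space has dimension $3$, the map $x\mapsto(f_1(x),f_2(x))$ is a bijection onto $\F_p^2$, and this map carries the input to a direction graph. These checks exclude all other inputs.
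\end{proof}

\begin{corollary}
One can decide in polynomial time whether a strongly regular graph with $p^2$ vertices is vertex-transitive. If it is, one can test it for isomorphism with any other graph in polynomial time.
\end{corollary}
\begin{proof}
By Maru\v{s}i\v{c} \cite{Marusic}, a vertex-transitive graph of order $p^2$ is a Cayley graph of $\Z_p^2$ or $\Z_{p^2}$. A strongly regular graph of square order has integer eigenvalues. These are the character sums of the connection set, so Galois conjugation shows that this set is invariant under multiplication by integers prime to $p$. Over $\Z_p^2$, we obtain a direction graph. Over $\Z_{p^2}$, we obtain the empty graph, a disjoint union of $p$ complete graphs of order $p$, or the complement of one of these; all are direction graphs. Conversely, direction graphs are vertex-transitive. Now apply Theorem~\ref{algo} and Corollary~\ref{count}.
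\end{proof}

\begin{remark}
This section needs $q$ to be prime. For $h>1$, fact (b) fails over $\F_q$, and $\binom m2$ may vanish modulo $p$. We do not know whether the plane can then be recovered from the adjacency matrix in polynomial time. The results of Section~\ref{iso} hold for every $q$.
\end{remark}

\end{document}
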